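\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Optimal uncertainty quantification for distributed nonparametric methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small an honest adaptive confidence set can be when the data in the signal-in-white-noise model are spread over machines that exchange a limited number of bits. Arbitrary interaction is allowed. For the $L^2$-norm we find the optimal radius up to constants for every noise level, number of machines and budget. For $L^p$-norms, under a minimal smoothness condition, we find it up to constants when there are many machines and up to logarithms in general. Uncertainty quantification can cost polynomially more communication than estimation. With many machines and the budget needed for optimal estimation, the range of smoothness over which honest balls adapt shrinks from $[\alpha,2\alpha]$ to $[\alpha,3\alpha/2]$ in $L^2$, and from $[\alpha,\frac{p}{p-1}\alpha]$ to $[\alpha,\frac{p+1}{p}\alpha]$ in $L^p$.
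\end{abstract}

\section{Introduction}

A nonparametric method should recover a signal of unknown smoothness, and it should report its own error reliably. \citet{svz19} asked what becomes of these two demands when the data are divided over many machines, and proposed a distributed signal-in-white-noise model as a test bed. They showed that some distributed Bayesian methods have optimal rates and valid credible sets if the smoothness is known, and that a natural data-driven tuning destroys both properties. They expected fundamental limitations behind this, and left open what the best method can achieve.

The question becomes precise once the number of communicated bits is limited. For point estimation it has since been studied in depth. Minimax rates and the cost of adaptation are treated by \citet{zl18}, \citet{svz20,svz22}, \citet{cw22} and \citet{kal25}. For uncertainty quantification we know of no corresponding theory.

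Without communication constraints the answer is classical. An $L^2$-ball that covers all $\alpha$-smooth signals can shrink at the minimax rate at $\beta$-smooth signals if and only if $\beta\le2\alpha$ (\citealp{rv06,cl06,bn13}). \citet{ca13} identified the corresponding ratio $p/(p-1)$ for $L^p$, $p\ge2$. The obstruction is that an honest set has to detect rough perturbations of a smooth signal. The closest distributed results therefore concern testing. \citet{svv23}, following \citet{act20}, found the $L^2$-detection rate for a simple null hypothesis when all machines send a single message simultaneously; see also \citet{cn26}. Under a different constraint, non-interactive local privacy, \citet{kr26} recently obtained the ratio $4/3$ for $L^2$-confidence sets for a density.

In this paper we find the optimal size of honest confidence sets among all distributed methods with a given budget, Bayesian or not. The machines may share randomness and respond to each other in any number of rounds. A single procedure attains the optimal size for all smoothness levels in a compact range, in the main cases without logarithmic loss. One consequence is a phase transition inside the classical range. With many machines, honest adaptive $L^p$-balls need the same order of communication as estimation if $\beta/\alpha\le(p+1)/p$, and polynomially more beyond that point.

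For the $L^2$-norm and one round of communication, our lower bound could be assembled from the estimation and testing results above. To handle interaction, and the sparse perturbations that are least favourable in $L^p$, we prove a second-order data processing inequality. The upper bounds need tests that tolerate a nonzero smooth signal, and a way to run them at all resolution levels within one budget.

Section~\ref{sec:model} describes the model and the protocols. Section~\ref{sec:main} gives the optimal radii and the resulting communication costs. Section~\ref{sec:dpi} presents the inequality behind the lower bounds and says what remains open. The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Distributed signal-in-white-noise model with a bit budget}\label{sec:model}

Machine $j\in\{1,\dots,m\}$ observes
\[
Y^j_i=\theta_i+\sigma Z^j_i,\qquad i=1,2,\dots,\qquad\sigma^2=m/n,
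\]
where $n\ge1$ and the $Z^j_i$ are independent standard normal variables.

The machines communicate by writing bits on a board that all of them can read. They also share a random seed, which is independent of the data. At each step the seed and the board determine whether the protocol stops and, if it does not, which machine writes next. That machine writes one bit, a measurable function of its own data, the seed and the board. A \emph{$B$-bit protocol} stops after at most $B$ bits in total. Its output is a function of the seed and the final transcript $\bT$. Private randomization and free feedback from a central machine are special cases. Since at most $B$ machines can ever speak, we assume $B\ge m$. We write $b=B/m$ for the average budget per machine.

Fix $p\in[2,\infty]$ and let $\cD=\{1,2,4,\dots\}$. For $d\in\cD$ put
\[
|\theta|_d=d^{1/2-1/p}\,\big\|(\theta_i)_{d\le i<2d}\big\|_p,\qquad
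\Theta^\beta=\{\theta:\ |\theta|_d\le Md^{-\beta}\text{ for all }d\in\cD\}.
\]
If the $\theta_i$ are wavelet coefficients, then $\Theta^\beta$ is a ball in the Besov space $B^\beta_{p,\infty}$. It contains the hyper rectangle used by \citet{svz19}. Errors are measured in any norm satisfying
\[
\sup_{d\in\cD}|\theta|_d\lesssim\|\theta\|\lesssim\sum_{d\in\cD}|\theta|_d.
\]
Examples are the $\ell^2$-norm if $p=2$, and the $L^p[0,1]$-norm of the function with wavelet coefficients $\theta$ (see \citealp[Chapter 4]{gn16}).

Fix $\gamma\in(0,1/3)$ and $0<\alpha\le\beta_1\le\beta_2$, and let $\beta$ range over $[\beta_1,\beta_2]$. A ball $\hat C=\{\theta:\|\theta-\hat\theta\|\le\hat r\}$ is \emph{honest} if $\PP_\theta(\theta\in\hat C)\ge1-\gamma$ for all $\theta\in\Theta^\alpha$. Its size at smoothness $\beta$ is
\[
R_\beta(\hat C)=\inf\{r:\ \PP_\theta(\hat r\le r)\ge1-\gamma\text{ for all }\theta\in\Theta^\beta\}.
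\]
Let $R^*_\beta$ be the infimum of $R_\beta(\hat C)$ over all honest balls produced by $B$-bit protocols. Other shapes gain nothing, since a set lies in a ball whose radius is its diameter. We say that an upper bound on $R_\beta^*$ is \emph{attained adaptively} if one honest ball satisfies it for all $\beta\in[\beta_1,\beta_2]$.

Constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, may change from line to line. They depend only on $p,\alpha,\beta_1,\beta_2,M,\gamma$ and the norm, and never on $n,m,B$. Our point of comparison is the distributed estimation rate (\citealp{zl18,cw22})
\[
e_\beta=n^{-\frac{\beta}{1+2\beta}}+(nb)^{-\frac{\beta}{2+2\beta}}+B^{-\beta}.
\]

\section{Results for honest adaptive confidence sets}\label{sec:main}

\subsection{Euclidean balls}

For $p=2$ no restriction on the parameters is needed.

\begin{theorem}[$L^2$-balls]\label{thm:2}
Let $p=2$. For all $n$, $m$ and $B$,
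\[
R^*_\beta\asymp e_\beta+n^{-\frac{2\alpha}{1+4\alpha}}
+\min\Big\{(n\sqrt b)^{-\frac{\alpha}{1+2\alpha}},\ (n/\sqrt m)^{-\frac{2\alpha}{1+4\alpha}}\Big\},
\]
and this radius is attained adaptively.
\end{theorem}

\begin{proof}
See Section~\ref{sec:final}.
\end{proof}

The second term is the price of honesty in the non-distributed model. The third is the additional price of distribution. Its two branches correspond to sending a common random projection of the data and to sending local sums of squares. No amount of interaction improves the order achieved by the better of the two. The optimal procedure first selects a resolution level by testing, and then transmits the coefficients up to that level.

\subsection{$L^p$-balls with many machines}

For $p>2$ a perturbation can hide in a small fraction of the coordinates. For finite $p$ let $q$ be the largest even integer not exceeding $p$. The upper bounds use the condition
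\begin{equation}\label{eq:S}
\beta_1>\frac{p-q}{2q},
\end{equation}
which holds whenever $p$ is an even integer or $\beta_1\ge1/2$.

\begin{theorem}[$L^p$-balls, many machines]\label{thm:p}
Let $2<p<\infty$, assume \eqref{eq:S}, and put
\[
\delta=n^{-\frac{\alpha}{1+2\alpha-1/p}}+(nb^{1/p})^{-\frac{\alpha}{1+2\alpha}}+(nb)^{-\frac{\alpha}{2+2\alpha-2/p}}.
\]
If $B\ge\delta^{-1/\alpha}\log(3B)$, then $R^*_\beta\asymp e_\beta+\delta$, and this radius is attained adaptively.
\end{theorem}

\begin{proof}
See Section~\ref{sec:final}.
\end{proof}

For given $n$ and $b$, the condition on $B=mb$ holds once $m$ is large enough. The second term of $\delta$ comes from perturbing a fraction $b^{-1/2}$ of the coefficients at one level by about $n^{-1/2}$. The third comes from a bounded number of larger spikes.

\subsection{Any number of machines, and confidence bands}

To describe all regimes at once, let $\kappa=d/(B+\sqrt{md})$ and, with $1/\infty=0$, define
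\[
\rho_{d,1}=\frac1{\sqrt m}\Big(\frac{d}{\sqrt{b\wedge d+d/m}}\Big)^{1/p},\qquad
\rho_{d,2}=\kappa^{1/p}(\kappa\wedge1)^{1/2-1/p}.
\]
Put $\rho_d=\rho_{d,1}+\rho_{d,2}$ and
\[
\Delta(d)=\sigma d^{1/2-1/p}\rho_d,\qquad
\delta_\alpha=\min_{d\in\cD}\big(d^{-\alpha}+\Delta(d)\big).
\]
The quantity $\Delta(d)$ plays the role of the smallest value of $|\theta|_d$ that can be detected with $B$ bits.

\begin{theorem}[all regimes]\label{thm:all}
Let $2<p\le\infty$, and assume $\beta_1\ge p/4$ if $p$ is finite. For all $n$, $m$ and $B$, with $L=\log(3B)$,
\[
L^{-C}(e_\beta+\delta_\alpha)\lesssim R^*_\beta\lesssim L^C(e_\beta+\delta_\alpha),
\]
and the upper bound is attained adaptively.
\end{theorem}

\begin{proof}
See Section~\ref{sec:final}.
\end{proof}

For confidence bands, that is $p=\infty$,
\[
\delta_\alpha\asymp n^{-\frac\alpha{1+2\alpha}}+\min\big\{(nb)^{-\frac\alpha{2+2\alpha}},(n/m)^{-\frac\alpha{1+2\alpha}}\big\}.
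\]
With many machines this is of the order $e_\alpha$, so that honest bands cannot adapt.

\subsection{Summary: the communication cost of honesty}

Let $N=n^{1/(1+2\beta)}$. Estimation at the non-distributed rate $N^{-\beta}$ needs of the order $N$ bits per machine. The next theorem gives the number needed to certify this accuracy.

\begin{theorem}[cost of honesty]\label{thm:cost}
Let $2\le p<\infty$, assume \eqref{eq:S}, and let $\beta/\alpha\le p/(p-1)$. Along any sequence of problems with $m\ge N^{\beta/\alpha-1}$,
\[
R^*_\beta=O(N^{-\beta})\quad\text{if and only if}\quad
N^{\max\{1,\ p(\beta/\alpha-1)\}}=O(b).
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:final}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|lcc|}
\hline
 & $L^2$ & $L^p$\\
\hline\hline
Largest $\beta/\alpha$ without constraints & $2$ & $p/(p-1)$\\
Bits per machine needed at that ratio & $N^2$ & $N^{p/(p-1)}$\\
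Largest $\beta/\alpha$ with $b\asymp N$ & $3/2$ & $(p+1)/p$\\
\hline
\end{tabular}
\caption{Honest balls of radius $N^{-\beta}$ with many machines.}\label{tab}
\end{table}

Table~\ref{tab} lists the thresholds. The extra cost cannot be avoided by letting the length of the messages depend on the data, as adaptive estimators do. Suppose a protocol uses at most $B$ bits with probability $1-\gamma'$ at every $\theta\in\Theta^\beta$, where $\gamma+\gamma'<1/3$. Stop it after $B$ bits, and return a ball containing $\Theta^\alpha$ if it has not finished. The lower bounds then apply with $\gamma+\gamma'$ in place of $\gamma$. So the bits have to be spent at the smooth signals themselves.

\section{Results for interactive protocols}\label{sec:dpi}

The lower bounds rest on a finite-dimensional statement. Take $\sigma=1$ and $\theta\in\mathbb R^d$. Let $Q_0$ be the law of the seed and the transcript under $\theta=0$. Let $Q_{\pi,u}$ be their law when $\theta=u\zeta$, where the $\zeta_i$ are independent, equal to $\pm1$ with probability $\pi/2$ each and to $0$ otherwise.

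\begin{theorem}[second-order data processing]\label{thm:dpi}
There are universal constants $u_0,c,C>0$ such that for every $B$-bit protocol, all $u\le u_0$ and all $\pi\le1/2$,
\begin{align}
\|Q_{\pi,u}-Q_0\|_{TV}&\le C\pi u^2\sqrt{m(B+d)}\qquad\text{if }mu^2\le1,\label{eq:second}\\
\|Q_{\pi,u}-Q_0\|_{TV}&\le C\pi\big(u^2B+u^2\sqrt{md}+md\,e^{-c/u^2}\big).\label{eq:first}
\end{align}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

Inequality \eqref{eq:first} is linear in the budget, like the distributed data processing inequality of \citet{br16}. At $u^2=1/m$ its first term is $\pi b$. Inequality \eqref{eq:second} reduces this to $\pi\sqrt b$, which is what one gets from observing $b$ coordinates in full. This square root produces the threshold $(p+1)/p$.

The proof shows that the transcript removes little of the variance of the score for $\pi$. The idea that a bilinear statistic keeps its variance on rectangles comes from the two-party Gap-Hamming problem (\citealp{cr12,vi12}); see \citet{ha19} for a related statistical result. Here we need $m$ parties, interactions of all orders, and an additive bound on the lost variance that scales with $B/m$.

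Several points remain open. We have not determined the logarithmic factors in Theorem~\ref{thm:all}, or the optimal radius when the conditions on $\beta_1$ fail. The lower bounds do not use those conditions. Our procedures use a shared seed and feedback, and they limit the total rather than the individual message length. More restricted architectures may require larger sets.

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:A}

\subsection{Lower bounds}\label{sec:lower}

We first record a standard property of protocols. Fix $\theta$, the seed, and all data outside a finite set of coordinates, and let $Z^j$ be the remaining noise of machine $j$. Each event $\{\bT=t\}$ is then a product set $\bigcap_j\{Z^j\in A_{j,t}\}$. Hence the $Z^j$ are independent given $\bT$. The Kullback--Leibler divergence $I_j$ of the conditional law of $Z^j$ from the standard normal law equals $-\log\PP(Z^j\in A_{j,t})$ on $\{\bT=t\}$. So $\sum_j\EE I_j$ is the entropy of $\bT$, and
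\begin{equation}\label{eq:ent}
\sum_j\EE I_j\le B.
\end{equation}
By the inequality of \citet{ta96}, the squared $2$-Wasserstein distance of any law from the standard normal law is at most twice its divergence from that law. In particular $\|\EE(Z^j\given\bT)\|_2^2\le2I_j$.

\begin{lemma}\label{lem:lower}
Let $\tilde\rho_{d,2}=\kappa^{1/p}\big(\kappa\wedge\frac1{\log(3md)}\big)^{1/2-1/p}$. For all $p\in[2,\infty]$ and $d\in\cD$,
\[
R_\beta^*\gtrsim e_\beta+\min\big\{d^{-\alpha},\ \sigma d^{1/2-1/p}(\rho_{d,1}+\tilde\rho_{d,2})\big\}.
\]
\end{lemma}

If $p=\infty$ the lemma is to be read with $e_\beta/\sqrt L$ in place of the first term and $\sqrt L\,R^*_\beta$ on the left; only Theorem~\ref{thm:all} uses that case.

\begin{proof}
Let $\hat C$ be honest and $r>R_\beta(\hat C)$.

\emph{Estimation.} We use the Fisher information method of \citet{bho20} and \citet{bo21}. Put
\begin{equation}\label{eq:Nb}
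N_\beta=\min\{n^{1/(1+2\beta)},(nb)^{1/(2+2\beta)},B\},
\end{equation}
so that $N_\beta^{-\beta}\le e_\beta\le3N_\beta^{-\beta}$. Take $N\in\cD\cap[N_\beta,2N_\beta)$. Let $\theta$ vanish outside block $N$ and equal $\sigma\vartheta$ on it, where $\vartheta$ is normal with mean zero and covariance $u^2I$, and $\sigma u=c_0N^{-\beta-1/2}$. For a small constant $c_0\le1$ we have $\PP(\theta\in\Theta^\beta)\ge1/2$. (If $p=\infty$, take $c_0\asymp L^{-1/2}$.) Hence $\PP(\|\hat\theta-\theta\|\le r)\ge1/6$.

Condition on the seed and the other blocks. The score of $\bT$ for $\vartheta$ is $\sum_j\EE(Z^j\given\bT,\vartheta)$. Its terms are orthogonal, by conditional independence. The trace of the Fisher information is therefore at most $\min\{2B,mN\}$. Apply the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(f)\le\frac{u^2}2\EE(\|\nabla f\|_2^2/f)$ to $f(\vartheta)=\PP(\bT=t\given\vartheta)$ and sum over $t$. Together with the entropy bound, this shows that the mutual information of $\vartheta$ and $\bT$ is at most
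\[
\min\{B,u^2B,u^2mN\}\le\min\{B,\ nbN^{-1-2\beta},\ nN^{-2\beta}\}\le N.
\]
A Euclidean ball of radius $cu\sqrt N$ has prior mass at most $(c\sqrt e)^N$. By Fano's inequality, for small $c$ no estimator is that close to $\vartheta$ with probability $1/6$. Since $|\cdot|_N$ dominates the Euclidean norm of the block, $r\gtrsim\sigma u\sqrt N\asymp c_0e_\beta$.

\emph{Detection.} If $d$ is bounded by a constant, then $\Delta(d)\lesssim n^{-1/2}\le e_\beta$. So assume that $d$ is large. Let $\theta$ equal $\sigma u\zeta$ on block $d$, with $\zeta$ as in Section~\ref{sec:dpi}, and zero elsewhere. With probability at least $1-4/(\pi d)$ the number of nonzero $\zeta_i$ lies in $[\pi d/2,2\pi d]$. In that case
\begin{equation}\label{eq:size}
\|\theta\|\asymp|\theta|_d\asymp\sigma d^{1/2-1/p}u(\pi d)^{1/p}.
\end{equation}
The event $\{0\in\hat C,\ \hat r\le r\}$ has probability at least $1-2\gamma$ under $\theta=0$. It has probability at most $\gamma$ under every $\theta\in\Theta^\alpha$ with $\|\theta\|>2r$. Suppose that $\pi d$ is large and that $\|Q_{\pi,u'}-Q_0\|_{TV}\le(1-3\gamma)/2$ for all $u'\le u$. Decreasing $u$ if necessary to ensure $\theta\in\Theta^\alpha$, we find that $r$ is at least a constant times the minimum of $d^{-\alpha}$ and \eqref{eq:size}. We make two choices of $(\pi,u)$.

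First let $u^2=(u_0\wedge1)^2/m$ and $\pi=c_1(b\wedge d+d/m)^{-1/2}$, with $c_1$ small. Then $\pi d\ge c_1\sqrt{d/2}$ is large. If $b\le d$, the total variation distance is at most $Cc_1$ by \eqref{eq:second}. If $b>d$, even the full data have $\chi^2$-divergence
\[
\big(1+\pi^2(\cosh(mu^2)-1)\big)^d-1\le e^{c_1^2}-1.
\]
This choice gives $u(\pi d)^{1/p}\asymp\rho_{d,1}$.

Next let $u^2=c_2\big(\kappa\wedge\frac1{\log(3md)}\big)$ and $\pi=c_1\kappa/(u^2d)$, with $c_2$ much smaller than $c_1$. Then $\pi d\ge c_1/c_2$ is large. Also $\pi\le1/2$ for large $d$, because $\kappa/d\le(md)^{-1/2}$. The bound \eqref{eq:first} is at most $Cc_1+C(3md)^{1-c/c_2}$, which is small. This choice gives $u(\pi d)^{1/p}\asymp\tilde\rho_{d,2}$.
\end{proof}

\subsection{Transmitting real numbers}\label{sec:meas}

We use a dithered quantizer with a random step, as in \citet{at20}. To send $x\in\mathbb R$ at scale $\omega$, draw independent $R\sim\chi_3$ and $U$ uniform on $[-\frac12,\frac12]$ from the seed. Send the integer $J$ nearest to $x/(2\omega R)+U$, with a prefix code of length $O(1+\log(1+|J|))$. The decoded value is $2\omega R(J-U)$. Its error is $\omega R$ times an independent uniform variable on $[-1,1]$. The error is therefore exactly $N(0,\omega^2)$, independently of $x$. The code length has $L^2$-norm $O(1+\log(1+|x|/\omega))$.

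Suppose $\sigma=1$ and $\tau^2\ge2/m$. To \emph{measure $\theta_i$ at accuracy $\tau$}, let $r=\lceil2/\tau^2\rceil$ machines send $Y^j_i$ at scale $\omega=(r\tau^2-1)^{1/2}\ge\max\{1,\tau/2\}$, and average the decoded values. The result is $N(\theta_i,\tau^2)$-distributed, and measurements of different coordinates are independent. The number of bits has $L^2$-norm at most
\begin{equation}\label{eq:cost}
C(1+\tau^{-2})\big(1+\log(1+|\theta_i|/\tau)\big).
\end{equation}

\subsection{Three tests}

In this section $\sigma=1$ and $\theta\in\mathbb R^d$. Given a radius $\rho>0$, write
\[
x=\|\theta\|_p/\rho,\qquad a=\rho d^{-1/p},\qquad y=a\sqrt m.
\]
The tests have a parameter $\lambda\ge\lambda_0$. We call a test \emph{powerful} if it rejects with probability at least $1-\gamma/3$ whenever $x\ge K$. Here $\lambda_0$ and $K$ are large constants depending only on $p$ and $\gamma$. Each test stops and rejects if it reaches its stated number of bits, which cannot decrease its power. In proving upper bounds on rejection probabilities we may assume $x\le1$.

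For finite $p$ there is a function $\varphi$ such that, for standard normal $Z$,
\begin{equation}\label{eq:phi}
|t|^p\le g(t):=\EE\varphi(t+Z)\lesssim t^q+|t|^p,\qquad\Var\,\varphi(t+Z)\lesssim1+|t|^{2p-2}.
\end{equation}
To see this, let $\sum_{k<q}c_kt^k$ be the Taylor polynomial at $0$ of the smooth function $t\mapsto\EE|t+Z|^p$, which is at least $|t|^p$. The Hermite polynomials satisfy $\EE\,\mathrm{He}_k(t+Z)=t^k$. So $\varphi=|\cdot|^p-\sum_{k<q}c_k\mathrm{He}_k+C\,\mathrm{He}_q$ has the stated mean for large $C$, as one checks separately for $|t|\le1$ and $|t|>1$. The variance bound follows from the Gaussian Poincar\'e inequality. By H\"older's inequality,
\begin{equation}\label{eq:hold}
\sum_ig(\theta_i/\tau)\lesssim d\big\{(xa/\tau)^q+(xa/\tau)^p\big\}.
\end{equation}

We also use the random thresholds of precision sampling (\citealp{ako11}). For independent uniform variables $U_i$ on $[0,1]$ and a floor $t_-$, let $t_i=\max\{t_-,\rho U_i^{1/p}\}$. The following two facts are immediate.
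\begin{itemize}
\item[(a)] The event $\mathcal E=\{|\theta_i|\le t_i/4\text{ for all }i\}$ fails with probability at most $(4x)^p$.
\item[(b)] If the coordinates with $|\theta_i|>t_-$ carry at least half of $\|\theta\|_p^p$, then $|\theta_i|\ge t_i$ for some $i$ with probability at least $1-e^{-x^p/2}$.
\end{itemize}
For $p=2$ the first two tests below are variants of those of \citet{act20} and \citet{svv23}.

\begin{lemma}[local test]\label{lem:loc}
Let $p<\infty$ and $m\rho^{2p}\ge\lambda d$. There is a powerful test that uses $O(\lambda^2(1+d\rho^{-2p}))$ bits and rejects with probability $O(\lambda^{-1/2}+x+x^qa^{q-p})$.
\end{lemma}

\begin{proof}
Each of $r=\lceil\lambda d\rho^{-2p}\rceil$ machines sends $W_j=\sum_i\varphi(Y^j_i)$ at scale $\omega$, where $\omega^2=r\rho^{2p}/\lambda\ge d$. Reject if the average of the decoded values exceeds $\rho^p$. This average has mean $G=\sum_ig(\theta_i)$, and
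\[
x^p\le G/\rho^p\lesssim x^p+x^qa^{q-p}.
\]
Since $1/r\le\min\{1,\rho^{2p}\}\le\rho^2$, its variance is at most a multiple of
\[
(d+\|\theta\|_p^{2p-2}+\omega^2)/r\lesssim\rho^{2p}(\lambda^{-1}+x^{2p-2}).
\]
Chebyshev's inequality gives the power, and Markov's inequality gives the bound on the rejection probability. Finally $\EE|W_j|\lesssim\sqrt d+G$, so the expected cost is $O(r(1+\sqrt\lambda\,G/\rho^p))$. The cap $\lambda r$ is thus reached with probability $O(\lambda^{-1}+G/\rho^p)$.
\end{proof}

\begin{lemma}[sampling test]\label{lem:sam}
Let $p<\infty$ and $y^2\ge2\lambda d^{-1/p}$. There is a powerful test that uses at most
\[
\lambda^{p+2}\big(1+my^{-2p}+d\rho^{-2}+d\,1_{p>2}\big)
\]
bits and rejects with probability $O(\lambda^{-1}+x+x^qy^{q-p})$.
\end{lemma}

\begin{proof}
Put $z^2=\min\{y^2/2,\lambda\}$, $\tau=a/z$ and $s=(\lambda/z^2)^p$. Then $\tau^2\ge2/m$ and $1\le s\le d$.

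\emph{First part.} If $p>2$, let $S$ contain each index independently with probability $s/d$. If $p=2$, apply a common uniformly random rotation to all data, write $\theta$ for the rotated mean, and let $S=\{1,\dots,\lceil s\rceil\}$. Obtain measurements $V_i$ of $\theta_i$, $i\in S$, at accuracy $\tau$. Reject if
\[
W=\sum_{i\in S}\varphi(V_i/\tau)>w:=sz^p=\lambda^{p/2}\sqrt s.
\]
Given $S$ and the rotation, $W$ has mean $G=\sum_{i\in S}g(\theta_i/\tau)$ and variance $O(|S|+G^{2-2/p})$, by \eqref{eq:phi}. Hence $\EE|W|\lesssim\sqrt s+\EE G$. By \eqref{eq:hold},
\[
\PP(W>w)\lesssim\lambda^{-1}+x^qz^{q-p}+x^p,
\]
and $z^{q-p}\lesssim1+y^{q-p}$. By \eqref{eq:cost}, for $x\le1$ the expected cost is at most a multiple of
\[
s(1+\tau^{-2})(1+z)\lesssim\lambda^{p+1}(1+my^{-2p}+d\rho^{-2}).
\]

For the power, Chebyshev's inequality gives $\PP(W\le w,\ G\ge K_1w)\lesssim K_1^{-2/p}$ for $K_1\ge2$. Moreover
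\[
\frac Gw\ge\frac ds\sum_{i\in S}\frac{|\theta_i|^p}{\rho^p}.
\]
If $p=2$, the right side is at least $x^2$ times a ratio of two chi-square variables, each divided by its degrees of freedom. This ratio is bounded away from zero in probability, uniformly in $s$ and $d$. So the test is powerful and no second part is needed.

If $p>2$, put $t_-=as^{1/p}$. The coordinates with $|\theta_i|\le t_-$ contribute independent terms in $[0,1]$ to the right side. If they carry half of $\|\theta\|_p^p$, these terms have total mean at least $x^p/2$, and the first part rejects with high probability for $x\ge K$. The second part covers the opposite case.

\emph{Second part, for $p>2$.} Let $X_i=\max\{s,dU_i\}$, so that $t_i=aX_i^{1/p}$, and let $H_i=\lceil1+\log X_i\rceil$. At stages $h=1,\dots,H_i$, measure $\theta_i$ at accuracy $t_i\lambda^{-1/4}h^{-1/2}$. Discard $i$ as soon as a measurement is below $t_i/2$ in absolute value. Reject if some $i$ passes all its stages. The measurements are possible for large $\lambda_0$, since
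\[
mt_i^2\ge y^2s^{1/p}X_i^{1/p}\ge2\lambda X_i^{1/p}\ge2\sqrt\lambda\,H_i.
\]
We do not need independence between the stages.

A coordinate with $|\theta_i|\ge t_i$ is discarded with probability at most $\sum_he^{-\sqrt\lambda h/8}$. With (b), this completes the proof of power. On $\mathcal E$, a coordinate passes stage $h$ with probability at most $2e^{-\sqrt\lambda h/32}$. A rejection on $\mathcal E$ therefore has probability at most
\[
2\sum_i\EE(eX_i)^{-\sqrt\lambda/32}\le4e^{-\sqrt\lambda/32}.
\]
Also on $\mathcal E$, and given the $U_i$, the cost of stage $h$ has $L^2$-norm $O(\lambda h^2(1+t_i^{-2}))$. That stage is reached with probability at most $2e^{-2(h-1)}$. By the Cauchy--Schwarz inequality the expected cost on $\mathcal E$ is at most a multiple of
\[
\lambda\sum_i\EE(1+t_i^{-2})\lesssim\lambda(d+d\rho^{-2}),
\]
where we used $\EE U_i^{-2/p}<\infty$. Fact (a), and Markov's inequality for the total cost, finish the proof.
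\end{proof}

\begin{lemma}[hybrid test]\label{lem:hyb}
Put $t_+^2=\lambda\log(3d)$ and $t_-^2=2t_+^2/m$.

If $2<p<\infty$ and $dy^{2p}\ge(2t_+^2)^{p-1}m$, there is a powerful test that uses $O(t_+^C(m+d\rho^{-p}))$ bits and rejects with probability $O(\lambda^{-1/2}+x+t_+^Cxy^{1-p/2})$.

If $p=\infty$ and $\rho\ge t_-$, there is a powerful test that rejects with probability $O(\lambda^{-1}+x)$. It uses one bit if $\rho\ge t_+$, and $O(t_+^Cd\rho^{-2})$ bits otherwise.
\end{lemma}

\begin{proof}
Use the thresholds $t_i$ with floor $t_-$, taking $t_i=\rho$ if $p=\infty$. If $t_i<t_+$, let $V_i$ be a measurement of $\theta_i$ at accuracy $t_i/t_+$. Otherwise let $V_i=Y^1_i$. Reject if $|V_i|\ge t_i/2$ for some $i$. Machine $1$ can report the outcome for all coordinates of the second kind with a single bit.

All errors satisfy $|V_i-\theta_i|<t_i/4$, except with probability $2de^{-t_+^2/32}\lesssim\lambda^{-1}$. On $\mathcal E$ a measured coordinate costs $O(t_+^3t_i^{-2})$ bits in expectation. This proves the claim for $p=\infty$. For finite $p$,
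\[
\EE\,t_i^{-2}1_{t_i<t_+}\le p\rho^{-p}\int_0^{t_+}t^{p-3}\,dt\lesssim t_+^{p-2}\rho^{-p},
\]
which bounds the expected cost. In both cases we cap the cost at $\lambda$ times its bound.

For finite $p$ we also run the Euclidean version of Lemma~\ref{lem:loc} with radius $\bar\rho$, where $\bar\rho^2=\rho^pt_-^{2-p}$, and reject if it does. Our assumption gives $m\bar\rho^4\ge\lambda d$, so this costs $O(\lambda^2m)$ bits. If the coordinates with $|\theta_i|\le t_-$ carry half of $\|\theta\|_p^p$, then $\|\theta\|_2^2\ge x^p\bar\rho^2/2$. With (b), this gives the power. The bound on the rejection probability follows from (a) and $\|\theta\|_2/\bar\rho\le x(t_-/a)^{p/2-1}$.
\end{proof}

\subsection{Construction of the confidence ball}

Directly from the definitions, $\rho_dd^{-1/(2p)}$ is nondecreasing in $d$. Consequently
\begin{equation}\label{eq:mono}
\Delta(d)d^{-1/4}\text{ is nondecreasing}.
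\end{equation}
Also $\Delta(d)\ge n^{-1/2}/2$ and $\Delta(2d)\lesssim\Delta(d)$.

\begin{lemma}\label{lem:upper}
Let $D\in\cD$ satisfy $D\le B^{\beta_2/\alpha}$. There is an honest ball, produced by a $B$-bit protocol, with the following property for all $\beta\in[\beta_1,\beta_2]$.
\begin{itemize}
\item[(i)] If $p=2$, or if $p<\infty$, $D\le B$ and \eqref{eq:S} holds, then $R_\beta(\hat C)\lesssim e_\beta+D^{-\alpha}+\Delta(D)$.
\item[(ii)] Under the assumptions of Theorem~\ref{thm:all}, the same holds with an extra factor $L^C$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to use $HB$ bits, where $H=C$ in case (i) and $H=CL^C$ in case (ii). Indeed, we can then run the protocol with budget $B'=\lfloor B/H\rfloor$, with $m\wedge B'$ machines, the same $\sigma$, and the largest admissible $D'\le D$. This increases the asserted bound by a factor $O(H^C)$. If $B'=0$, a fixed ball containing $\Theta^\alpha$ suffices. The argument below does not use $n\ge1$.

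By adding and subtracting independent noise, each machine splits its data into two independent copies. This replaces $n$ by $n/2$, which we suppress in the notation. The two stages below use different copies.

\emph{Parameters.} We choose, in this order, a small $\eta>0$, a large $\lambda_0$ and a large $A$. In case (i), $\lambda_d=\lambda_0(D/d)^\eta$ and $A$ is a constant. In case (ii), $\lambda_d=\lambda_0L^4$ and $A$ is a large constant times a large power of $L$. For $k=0,1,\dots$ put
\[
\eps_k=2^kA\big(D^{-\alpha}+\Delta(D)\big),\qquad
N_k=\min\{n\eps_k^2,\ \eps_k\sqrt{nb},\ B\},\qquad D_k=2^{-k/\alpha}D.
\]
Then $N_k\ge1$ and $D_k^{-\alpha}\le\eps_k$. Let $\psi(t)=t^\eta$ for $t\le1$ and $\psi(t)=t^{\beta_2+1}$ for $t\ge1$, and define
\[
T_{k,d}=\eps_k\,\psi(N_k/d)+\eps_0(d/D)^{1/8}.
\]

\emph{First stage.} For every $k$ and every $d\in\cD$ with $d\le D_k$, we test block $d$ of $\theta/\sigma$ with $\lambda=\lambda_d$ and radius $\rho=T_{k,d}/(\sigma d^{1/2-1/p})$. Let $\hat k$ be the smallest $k$ such that all tests with index at least $k$ accept. By \eqref{eq:mono},
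\[
\rho\ge\Lambda_d\rho_d,\qquad\text{where }\Lambda_d=A(D/d)^{1/8}.
\]
The test is chosen as follows. In each case the listed inequalities imply the assumption of the lemma used, by the choice of $A$.
\begin{itemize}
\item If $p<\infty$ and $d\le B$, use Lemma~\ref{lem:sam}. Here $y^{2p}\ge\Lambda_d^{2p}/(2(b\wedge d))$ and $\rho_d^2\ge d/(2B)$.
\item If $p<\infty$, $d>B$, and either $p=2$ or $md\ge B^2$, use Lemma~\ref{lem:loc}. Here $\rho_d^{2p}\gtrsim d/m$.
\item In the other cases with $p<\infty$, use Lemma~\ref{lem:hyb}. Here $\rho_d^p\gtrsim d/B$ and $y^{2p}\ge\Lambda_d^{2p}m/(2d)$.
\item If $p=\infty$, use Lemma~\ref{lem:hyb}. Here $\rho_d^2\gtrsim1/m+\min\{d/B,1\}$.
\end{itemize}
In case (ii) there are $O(L^2)$ tests, each using $O(L^CB)$ bits. In case (i) only the first two tests occur. For small $\eta$ their total cost is at most a multiple of
\[
\sum_{d\le D}\Big(1+\log\frac Dd\Big)\lambda_d^{p+2}\big(1+B\Lambda_d^{-2}+d\,1_{p>2}\big)
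\lesssim D^{(p+3)\eta}+B+D\,1_{p>2}\lesssim B.
\]

\emph{Second stage.} Write $\eps=\eps_{\hat k}$ and $N=N_{\hat k}$. Measure all coordinates of $\theta/\sigma$ in the blocks $d\le N$ at accuracy $\tau$, where $\tau^2=2\eps^2/(\sigma^2N)\ge2/m$. Let $\hat\theta$ be $\sigma$ times these measurements, with zeros in the other blocks, and let $\hat r=C_1\eps$. If the cost reaches $C_1B$, stop and return a fixed ball containing $\Theta^\alpha$.

\emph{Coverage.} Let $\theta\in\Theta^\alpha$. Let $k^*$ be the largest $k$ such that $|\theta|_d>KT_{k,d}$ for some $d\le D_k$, with $k^*=-1$ if there is none. This index is not random. By the power of one single test, $\hat k>k^*$ with probability at least $1-\gamma/3$. On this event
\begin{equation}\label{eq:prof}
|\theta|_d\le KT_{\hat k,d}\quad(d\le D_{\hat k}),\qquad\sum_{d>D_{\hat k}}|\theta|_d\lesssim D_{\hat k}^{-\alpha}\le\eps.
\end{equation}
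It follows that $\sum_{d>N}|\theta|_d\lesssim\eps$. Given the first stage, and ignoring the cap,
\[
\EE\sum_{d\le N}|\hat\theta-\theta|_d\lesssim\sum_{d\le N}\sigma\tau\sqrt d\lesssim\eps.
\]
For $p=\infty$ there is an extra factor $\sqrt L$, which we include in $C_1$.

By \eqref{eq:prof}, the average of $|\theta_i|/(\sigma\tau)$ over a block $d\le N$ is $O((N/d)^{\beta_2+3/2})$. By \eqref{eq:cost} and Jensen's inequality, the expected cost of the second stage is at most a multiple of
\[
(1+\tau^{-2})\sum_{d\le N}d\Big(1+\log\frac Nd\Big)\lesssim N+\frac{mN^2}{n\eps^2}\le2B.
\]
So for large $C_1$, with probability at least $1-2\gamma/3$ the cap is not reached and $\theta\in\hat C$.

\emph{Size.} Let $\theta\in\Theta^\beta$, and let $k_\beta$ be the smallest $k$ with $\eps_k\ge Ae_\beta$. Since $\eps_{k_\beta}\le\max\{\eps_0,2Ae_\beta\}$, it remains to show that all tests with $k\ge k_\beta$ accept with probability at least $1-\gamma/3$.

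For such $k$ we have $N_k\ge N_\beta$, with $N_\beta$ from \eqref{eq:Nb}, and so $N_k^{-\beta}\le e_\beta$. In test $(k,d)$,
\[
x=|\theta|_d/T_{k,d},\qquad y^2=nT_{k,d}^2/d,\qquad a^2=y^2/m.
\]
If $d\le N_k$, then $x\le M(e_\beta/\eps_k)(d/N_k)$, $y\ge1$ and $d\le B$. If $d>N_k$, put $t=N_k/d$. Then
\[
x\le M(e_\beta/\eps_k)\,t^{\beta-\eta},\qquad y\ge t^{1/2+\eta}.
\]
If in addition $d>B$, then $n\eps_k^2\ge N_k^2/b$ gives $a^2\ge t^{2\eta}N_k^2/(Bd)\ge t^{2+2\eta}$.

Substitute these bounds into the rejection probabilities. At $\eta=0$ the resulting powers of $t$ in the last terms of Lemmas~\ref{lem:sam}, \ref{lem:loc} and~\ref{lem:hyb} are
\[
q\beta-\frac{p-q}2,\qquad q\beta-(p-q),\qquad\beta-\frac{p-2}4.
\]
The first is positive under \eqref{eq:S}. All three are positive if $p=2$ or $\beta_1\ge p/4$. Thus, for small $\eta$, test $(k,d)$ rejects with probability at most a multiple of
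\[
\lambda_d^{-1/2}+\frac{e_\beta}{\eps_k}\min\Big\{\frac{N_k}d,\frac d{N_k}\Big\}^c.
\]
In case (ii) the second term carries an extra factor $L^C$, with $C$ not depending on $A$. Summed over $d\le D_k$ and $k\ge k_\beta$, the first terms give $O(\lambda_0^{-1/2})$. The second terms give $O(1/A)$ in case (i) and $O(L^C/A)$ in case (ii). The total is at most $\gamma/3$ by the choice of $\lambda_0$ and $A$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:2}--\ref{thm:cost}}\label{sec:final}

We have $\Delta(1)\lesssim1$, and $\Delta$ increases to infinity with $\Delta(2d)\lesssim\Delta(d)$. Hence there is $d_*\in\cD$ with $d_*^{-\alpha}\asymp\Delta(d_*)\asymp\delta_\alpha$. Let $D$ be the largest element of $\cD$ not exceeding $\min\{d_*,B^{\beta_2/\alpha}\}$. Then
\[
D^{-\alpha}+\Delta(D)\lesssim\delta_\alpha+B^{-\beta_2}\le\delta_\alpha+e_\beta.
\]

\emph{Theorem~\ref{thm:all}.} The upper bound is Lemma~\ref{lem:upper}(ii). If $d_*>B^{\beta_2/\alpha}$, then $\delta_\alpha\lesssim e_\beta$. Otherwise $\log(3md_*)\lesssim L$. In both cases Lemma~\ref{lem:lower} with $d=d_*$ gives the lower bound.

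\emph{Theorem~\ref{thm:2}.} For $p=2$ we have $\rho_{d,2}\le\rho_{d,1}$. So Lemmas~\ref{lem:lower} and~\ref{lem:upper}(i) give $R_\beta^*\asymp e_\beta+\delta_\alpha$, where
\[
n\Delta(d)^2\asymp\sqrt d+\min\{d/\sqrt b,\ \sqrt{md}\}.
\]
Solving $\Delta(d)\asymp d^{-\alpha}$ yields the formula.

\emph{Theorem~\ref{thm:p}.} For $d\le B$,
\begin{equation}\label{eq:many}
n\Delta(d)^2\asymp d^{1-1/p}+db^{-1/p}+d^{2-2/p}/b.
\end{equation}
By assumption we can choose $D\le B$ in $\cD$ with $D\asymp\delta^{-1/\alpha}$, and then $\Delta(D)\asymp\delta$. At $d=D$ we have $\kappa\lesssim1/L$ and $\log(3md)\lesssim L$, so that $\tilde\rho_{d,2}\asymp\rho_{d,2}$. Apply Lemmas~\ref{lem:lower} and~\ref{lem:upper}(i).

\emph{Theorem~\ref{thm:cost}.} Put $\nu=\beta/\alpha$. Suppose $b\gtrsim N+N^{p(\nu-1)}$. Then $B\gtrsim N^\nu$, so we can choose $D\asymp N^\nu$ with $D\le B$. Since $\nu(1-1/p)\le1$, each term in \eqref{eq:many} is $O(N)$ at $d=D$. Hence $\Delta(D)$, $D^{-\alpha}$ and $e_\beta$ are all $O(N^{-\beta})$, and Lemma~\ref{lem:upper}(i) applies.

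Conversely, suppose $R_\beta^*=O(N^{-\beta})$. We may assume that $N$ is large. The bound $R_\beta^*\gtrsim e_\beta$ forces $b\gtrsim N$. Apply Lemma~\ref{lem:lower} with $d$ a sufficiently small multiple of $N^\nu$, so that the minimum cannot be attained by $d^{-\alpha}$. The term $\rho_{d,1}$ then gives $d(b+d/m)^{-1/p}\lesssim N$, that is, $b+d/m\gtrsim N^{p(\nu-1)}$. Since $d/m\lesssim N\lesssim b$, the claim follows. \qed

\section{Proofs for Section~\ref{sec:dpi}}\label{app:B}

All constants in this appendix are universal.

\subsection{A conditional variance bound}

For a function $\xi$ on $\mathbb R$, write $\xi_{ij}=\xi(Z^j_i)$ and
\[
\Psi_\xi=\sum_{i=1}^d\Big(\prod_{j=1}^m(1+\xi_{ij})-1-\sum_{j=1}^m\xi_{ij}\Big).
\]

\begin{lemma}\label{lem:var}
Let $Z$ be standard normal. Suppose that $|\xi|\le1/2$, $\EE\xi(Z)=0$, $\EE\xi(Z)^2=v>0$, and that $\xi$ is $2\sqrt v$-Lipschitz. Let $\bT$ be the transcript of a deterministic $B$-bit protocol with inputs $Z^1,\dots,Z^m$. Then
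\[
\EE|\EE(\Psi_\xi\given\bT)|\le16vB.
\]
If $mv\le2$, then also $\EE\,\EE(\Psi_\xi\given\bT)^2\le Cmv^2B$.
\end{lemma}

\begin{proof}
Let $\mu_{ij}=\EE(\xi_{ij}\given\bT)$, and let $\Sigma_j$ be the conditional covariance matrix of the vector $(\xi_{ij}/\sqrt v)_i$ given $\bT$. Unconditionally this vector has mean $0$ and covariance $I$. It is a $2$-Lipschitz image of $Z^j$. By Talagrand's inequality (Section~\ref{sec:lower}), the squared Wasserstein distance between its conditional and unconditional laws is at most $8I_j$. By \citet{ge90}, the squared Wasserstein distance between laws with means and covariances $(\mu,\Sigma)$ and $(0,I)$ is at least $\|\mu\|_2^2+\|\Sigma^{1/2}-I\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Hence
\begin{equation}\label{eq:gel}
v^{-1}\sum_i\mu_{ij}^2+\|\Sigma_j^{1/2}-I\|_F^2\le8I_j.
\end{equation}

\emph{First bound.} For $S\subset\{1,\dots,m\}$ put $w_i^S=\prod_{j\notin S}(1+\mu_{ij})$. By conditional independence $\EE w_i^S=1$. We have $\EE\mu_{ij}=0$, and $0\le t-\log(1+t)\le t^2$ for $t\ge-1/2$. So \eqref{eq:ent} and \eqref{eq:gel} give
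\begin{equation}\label{eq:w}
\sum_i\EE\big(w_i^S-1-\log w_i^S\big)=\sum_i\sum_{j\notin S}\EE\big(\mu_{ij}-\log(1+\mu_{ij})\big)\le8vB.
\end{equation}
The first assertion follows, because
\[
\EE(\Psi_\xi\given\bT)=\sum_i\big(w_i^\emptyset-1-\log w_i^\emptyset\big)-\sum_{i,j}\big(\mu_{ij}-\log(1+\mu_{ij})\big).
\]

\emph{Decomposition of the variance.} We have $\EE\Psi_\xi^2=d\sum_{|S|\ge2}v^{|S|}$. Write $1+\xi_{ij}=(1+\mu_{ij})+(\xi_{ij}-\mu_{ij})$ and expand the products. This is an orthogonal decomposition of $\Psi_\xi$ under the conditional law. Its terms with $|S|\ge2$ are
\[
\Psi_S=\sum_iw_i^S\prod_{j\in S}(\xi_{ij}-\mu_{ij}).
\]
Dropping the terms with $|S|=1$ from the conditional variance, we obtain
\begin{equation}\label{eq:dec}
\EE\,\EE(\Psi_\xi\given\bT)^2=\EE\Psi_\xi^2-\EE\,\Var(\Psi_\xi\given\bT)\le\sum_{|S|\ge2}\big(dv^{|S|}-\EE\Psi_S^2\big).
\end{equation}

Let $I+G_j$ be the matrix obtained from $\Sigma_j$ by replacing each eigenvalue $t$ by $t\wedge2$. Then $G_j$ has operator norm at most $1$. Both $(t\wedge2-1)^2$ and $(t-2)_+$ are at most $C(\sqrt t-1)^2$. Also $\EE\,\tr\Sigma_j=d-v^{-1}\sum_i\EE\mu_{ij}^2$. So \eqref{eq:gel} implies
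\begin{equation}\label{eq:G}
\|G_j\|_F^2\le CI_j,\qquad\EE\,\tr G_j\ge-C\,\EE I_j.
\end{equation}

\emph{A single term.} Fix $S$ with $|S|=k\ge2$, and write $w_i=w_i^S$. Let $\Gamma$ be the entrywise product of the matrices $I+G_j$, $j\in S$. By the Schur product theorem, $\Gamma$ is positive semidefinite and is dominated by the entrywise product of the $\Sigma_j$, $j\in S$. Let $\mathbf1$ be the all-ones vector and $r_i=(\Gamma\mathbf1)_i-1$. Then
\begin{align}
v^{-k}\EE(\Psi_S^2\given\bT)&\ge w^\top\Gamma w\ge2w^\top\Gamma\mathbf1-\mathbf1^\top\Gamma\mathbf1\notag\\
&=\sum_i(2w_i-1)+\sum_ir_i+2\sum_i(w_i-1)r_i.\label{eq:three}
\end{align}
Let $g_i$ be the sum over $j\in S$ of the squared Euclidean norm of row $i$ of $G_j$. Each of these rows has norm at most $1$. We have
\[
r_i=\prod_{j\in S}\big(1+G_j(i,i)\big)-1+\sum_{i'\ne i}\prod_{j\in S}G_j(i,i').
\]
Since $k\ge2$, the Cauchy--Schwarz inequality bounds the last sum in absolute value by the product of two of the row norms. Expanding the first product, we find
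\[
\Big|r_i-\sum_{j\in S}G_j(i,i)\Big|\le2^kg_i,\qquad|r_i|\le2^k\min\{1,\sqrt{g_i}\}.
\]
With $h_i=|\sqrt{w_i}-1|$ we have $|w_i-1|\le h_i^2+2h_i$, and therefore
\[
|(w_i-1)r_i|\le2^k(2h_i^2+g_i).
\]
Moreover $h_i^2\le w_i-1-\log w_i$ and $\sum_ig_i=\sum_{j\in S}\|G_j\|_F^2$. Taking expectations in \eqref{eq:three}, and using \eqref{eq:w} and \eqref{eq:G}, gives
\[
dv^k-\EE\Psi_S^2\le C(2v)^k\Big(\sum_{j\in S}\EE I_j+vB\Big).
\]

\emph{Summation.} Insert this in \eqref{eq:dec} and use \eqref{eq:ent}. For $mv\le2$,
\[
\EE\,\EE(\Psi_\xi\given\bT)^2\le CB\sum_{k\ge2}(2v)^k\Big\{\binom{m-1}{k-1}+v\binom mk\Big\}\lesssim mv^2B.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dpi}}

Let $\xi^0(z)=e^{uz-u^2/2}-1$. Let $\xi$ be obtained by clipping $\xi^0$ to $[-1/4,1/4]$ and subtracting the mean. Then $|\xi|\le1/2$ and $\xi$ is $(5u/4)$-Lipschitz. For $u\le u_0$, clipping occurs only where $|z|\ge c/u$. Hence
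\[
\EE\big(\xi(Z)-\xi^0(Z)\big)^2\le Ce^{-c/u^2},\qquad u^2/2\le v\le2u^2,
\]
if $u_0$ is small enough. So Lemma~\ref{lem:var} applies to $\xi$.

We transfer its conclusions to $\xi^0$. The factors $1+\xi$ and $1+\xi^0$ are positive with mean one, so telescoping the products gives
\[
\EE|\Psi_\xi-\Psi_{\xi^0}|\le2md\,\EE|\xi(Z)-\xi^0(Z)|\le Cmd\,e^{-c/u^2}.
\]
Removing the constant and linear terms of a product is an orthogonal projection. So if $mu^2\le1$, then
\[
\EE(\Psi_\xi-\Psi_{\xi^0})^2\le d\big\{(1+\EE\xi^2)^m+(1+\EE(\xi^0)^2)^m-2(1+\EE\xi\xi^0)^m\big\}\lesssim md\,u^4.
\]
Next define
\[
\Phi=\sum_i\Big(\frac12\prod_j\big(1+\xi^0(Z^j_i)\big)+\frac12\prod_j\big(1+\xi^0(-Z^j_i)\big)-1\Big).
\]
This is the average of $\Psi_{\xi^0}$ evaluated at $Z$ and at $-Z$, plus the sum $\sum_{i,j}(e^{-u^2/2}\cosh(uZ^j_i)-1)$. The last sum has mean zero and variance $md(\cosh u^2-1)\lesssim md\,u^4$. Lemma~\ref{lem:var} applies equally to $-Z$. For every deterministic $B$-bit protocol we conclude that
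\begin{equation}\label{eq:Phi}
\EE|\EE(\Phi\given\bT)|\lesssim
\begin{cases}
u^2\sqrt{m(B+d)}&\text{if }mu^2\le1,\\
u^2B+u^2\sqrt{md}+md\,e^{-c/u^2}&\text{always.}
\end{cases}
\end{equation}

Finally let $F$ be a $[0,1]$-valued function of the seed and the transcript, and let $f(\pi)$ be its expectation under $Q_{\pi,u}$. Differentiating the product prior gives
\[
f'(\pi)=\sum_i\big\{\EE(F\given\zeta_i\ne0)-\EE(F\given\zeta_i=0)\big\}.
\]
The likelihood ratio for changing $\zeta_i$ from $0$ to $\pm1$ is $\prod_j(1+\xi^0(\pm Z^j_i))$. Therefore
\[
f'(\pi)=\frac1{1-\pi}\,\EE(F\,\Phi_\zeta),
\]
where $\Phi_\zeta$ is the sum defining $\Phi$, restricted to $\{i:\zeta_i=0\}$. Condition on $\zeta$, on the seed, and on all data in the coordinates with $\zeta_i\ne0$. What remains is a deterministic $B$-bit protocol whose inputs are independent standard normal vectors of dimension at most $d$, and $F$ is a function of its transcript. So for $\pi\le1/2$, $|f'(\pi)|$ is at most a constant times the right side of \eqref{eq:Phi}. Integrating from $0$ to $\pi$ and taking the supremum over $F$ proves \eqref{eq:second} and \eqref{eq:first}. \qed

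\begin{thebibliography}{99}\small

\bibitem[Acharya et~al.(2020)]{act20} Acharya, J., Canonne, C.~L. and Tyagi, H. (2020). Distributed signal detection under communication constraints. \emph{COLT}.

\bibitem[Agustsson and Theis(2020)]{at20} Agustsson, E. and Theis, L. (2020). Universally quantized neural compression. \emph{NeurIPS}.

\bibitem[Andoni et~al.(2011)]{ako11} Andoni, A., Krauthgamer, R. and Onak, K. (2011). Streaming algorithms via precision sampling. \emph{FOCS}.

\bibitem[Barnes et~al.(2020)]{bho20} Barnes, L.~P., Han, Y. and \"Ozg\"ur, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21.

\bibitem[Barnes and \"Ozg\"ur(2021)]{bo21} Barnes, L.~P. and \"Ozg\"ur, A. (2021). Fisher information and mutual information constraints. \emph{ISIT}.

\bibitem[Braverman et~al.(2016)]{br16} Braverman, M., Garg, A., Ma, T., Nguyen, H.~L. and Woodruff, D.~P. (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}.

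\bibitem[Bull and Nickl(2013)]{bn13} Bull, A.~D. and Nickl, R. (2013). Adaptive confidence sets in $L^2$. \emph{Probab. Theory Related Fields} 156.

\bibitem[Cai and Low(2006)]{cl06} Cai, T.~T. and Low, M.~G. (2006). Adaptive confidence balls. \emph{Ann. Statist.} 34.

\bibitem[Cai and Wei(2022)]{cw22} Cai, T.~T. and Wei, H. (2022). Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. \emph{Ann. Statist.} 50.

\bibitem[Canonne and Nimitt(2026)]{cn26} Canonne, C.~L. and Nimitt (2026). Distributed Gaussian mean testing under communication constraints: messages, samples, and coins. arXiv:2605.29426.

\bibitem[Carpentier(2013)]{ca13} Carpentier, A. (2013). Honest and adaptive confidence sets in $L_p$. \emph{Electron. J. Stat.} 7.

\bibitem[Chakrabarti and Regev(2012)]{cr12} Chakrabarti, A. and Regev, O. (2012). An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.} 41.

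\bibitem[Gelbrich(1990)]{ge90} Gelbrich, M. (1990). On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. \emph{Math. Nachr.} 147.

\bibitem[Gin\'e and Nickl(2016)]{gn16} Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.

\bibitem[Hadar et~al.(2019)]{ha19} Hadar, U., Liu, J., Polyanskiy, Y. and Shayevitz, O. (2019). Communication complexity of estimating correlations. \emph{STOC}.

\bibitem[Kal et~al.(2025)]{kal25} Kal, N., Szab\'o, B., Guhaniyogi, R., Pillai, N. and Pati, D. (2025). Adaptive divide and conquer with two rounds of communication. arXiv:2508.17073.

\bibitem[Khan and Randrianarisoa(2026)]{kr26} Khan, A. and Randrianarisoa, T. (2026). Adaptive confidence sets for nonparametric density estimation under local differential privacy. arXiv:2610.15982.

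\bibitem[Robins and van~der Vaart(2006)]{rv06} Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34.

\bibitem[Szab\'o et~al.(2023)]{svv23} Szab\'o, B., Vuursteen, L. and van Zanten, H. (2023). Optimal high-dimensional and nonparametric distributed testing under communication constraints. \emph{Ann. Statist.} 51.

\bibitem[Szab\'o and van Zanten(2019)]{svz19} Szab\'o, B. and van Zanten, H. (2019). An asymptotic analysis of distributed nonparametric methods. \emph{J. Mach. Learn. Res.} 20. arXiv:1711.03149.

\bibitem[Szab\'o and van Zanten(2020)]{svz20} Szab\'o, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. \emph{Ann. Statist.} 48.

\bibitem[Szab\'o and van Zanten(2022)]{svz22} Szab\'o, B. and van Zanten, H. (2022). Distributed function estimation: adaptation using minimal communication. \emph{Math. Stat. Learn.} 5.

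\bibitem[Talagrand(1996)]{ta96} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6.

\bibitem[Vidick(2012)]{vi12} Vidick, T. (2012). A concentration inequality for the overlap of a vector on a large set, with application to the communication complexity of the Gap-Hamming-Distance problem. \emph{Chic. J. Theoret. Comput. Sci.}

\bibitem[Zhu and Lafferty(2018)]{zl18} Zhu, Y. and Lafferty, J. (2018). Distributed nonparametric regression under communication constraints. \emph{ICML}.

\end{thebibliography}

\end{document}
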